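# A short proof of the minimal model theorem for log canonical pairs with a nef and log big polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashizume proved that if $(X,\Delta)$ is a projective lc pair and $M$ is NQC and log big, then some $(K_X+\Delta+M)$-MMP ends with a good minimal model or a Mori fibre space. We give a short proof in full generality. Once the MMP avoids the smaller lc centres, Cartier indices on the next centre stay bounded, so flips meeting that centre have only finitely many nef thresholds. We then deduce Hashizume's theorem on effective Iitaka fibrations.

## 1. Introduction

We work over $\mathbb C$. A divisor is *NQC* if it is a finite positive real combination of nef Cartier divisors; zero is allowed. An $\mathbb R$-Cartier divisor is *log big* for an lc pair $(X,\Delta)$ if it is big on $X$ and on the normalization of every lc centre.

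**Theorem A** (Hashizume [H1, Theorem 1.1]). *Let $(X,\Delta)$ be a projective lc pair, let $M$ be NQC and log big, and put $D=K_X+\Delta+M$. There is a finite sequence $\phi\colon X\dashrightarrow X'$ of steps of a $D$-MMP such that $(X',\phi_*\Delta)$ is lc and one of the following holds.*

1. *$\phi_*D$ is semi-ample.*
2. *There is a contraction $X'\to V$ with $\dim V<\dim X'$, $\rho(X'/V)=1$, and $-\phi_*D$ ample over $V$.*

Real coefficients are allowed, and $X$ need not be $\mathbb Q$-factorial or klt. The main application in [H1] is the following.

**Theorem B** (Hashizume [H1, Theorem 1.2]). *Fix positive integers $d,p$ and a DCC set $\Phi\subset\mathbb Q_{\ge0}$. There is a positive integer $m$ with the following property. Let $(X,\Delta)$ be a projective dlt pair of dimension $d$ with coefficients in $\Phi$. Let $M$ be nef and log big, with $pM$ Cartier and $D=K_X+\Delta+M$ pseudo-effective. Then for every integer $l\ge1$, the system $|\lfloor lmD\rfloor|$ is nonempty and defines a map birational to the Iitaka fibration.*

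### Previous work

The klt case of Theorem A is in [BCHM], and the case of ample $M$ is due to Hashizume and Hu [HH]. When $D$ is already nef, semi-ampleness comes from the Reid–Fukuda type theorem of Ambro and Fujino [F4].

The proof in [H1, §3] uses [HH] and extends its abundance argument. It also extends to generalized pairs the termination theorem for log abundant MMPs of [H2]. A later treatment of ample polarizations [H3], which allows non-lc pairs, passes through nonvanishing and the existence of minimal models along the klt locus.

More recently, Han, Qi and Zhuang [HQZ] bounded Cartier indices along any MMP for a klt pair with big boundary. Hashizume [H4] used their bound to prove that every such MMP terminates. The preprints [O] announce minimal models for generalized lc $\mathbb Q$-pairs and log abundance for lc $\mathbb Q$-pairs.

### What is new

The new contribution is the termination proof in Section 3, which bounds the nef thresholds directly. It requires no construction of minimal models on lc centres, no nonvanishing theorem, no log abundance, no Nakayama–Zariski decomposition, and no MMP for generalized pairs. It treats the pseudo-effective and non-pseudo-effective cases together.

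We invoke no theorem of [H1]–[H4], [HH] or [O]. In particular, the ample case is reproved. The one substantial input beyond the standard theory of lc pairs is a local inequality for klt singularities, due to Xu and Zhuang [XZ].

Several ideas are borrowed.

- Step 3 of Section 3 is Shokurov's difficulty argument [F3].
- The count of sections in Step 5 is from [HQZ].
- The use of an index bound to get finitely many numerical types of rays appears for klt pairs in [H4]. Scaling makes this much easier here.
- The reduction to semi-ample $M$ in Section 4 is from [H1].
- Section 5 follows the method of [H1, §4], with its two inductions merged into one.

## 2. Preliminaries

Let $n=\dim X$. A *centre* of an lc pair is an lc centre or the whole variety. Subscripts and primes denote birational transforms. Divisors on different models are compared after pullback to a common model. Before restricting a divisor to a centre, we move it in its class so that its support does not contain the centre.

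A *$D$-step* is a diagram of birational contractions $X\to V\leftarrow X^+$ with $\rho(X/V)=1$, $X^+\to V$ small, and $-D$ and $D^+$ ample over $V$. We call the exceptional locus of $X\to V$ the *flipping locus*, even when it contains a divisor. The *flipped locus* is the preimage in $X^+$ of its image in $V$.

We use the following published results.

**(Q1) MMP steps** ([F1], [B1], [HX]; see [F2, §4.9]). Let $(X,\Theta)$ be lc and projective over a variety. Every $(K_X+\Theta)$-negative extremal ray contains a curve $C$ with $-(K_X+\Theta)\cdot C\le 2\dim X$. The ray has a contraction $X\to V$, and Cartier divisors trivial on the ray descend to $V$. If the contraction is birational, the corresponding $(K_X+\Theta)$-step exists. One can run the MMP with scaling.

In such a step, every $\mathbb R$-Cartier divisor is $\mathbb R$-linearly equivalent over $V$ to a multiple of $K_X+\Theta$. So its transform is $\mathbb R$-Cartier, and we get a linear map $N^1(X)\to N^1(X^+)$ defined over $\mathbb Q$. The negativity lemma [KM, 3.39] gives
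$$E:=(K_X+\Theta)-(K_{X^+}+\Theta^+)\ge0,\qquad \operatorname{Supp}E=\text{the full preimage of the flipping locus}.\tag{1}$$
Hence $(X^+,\Theta^+)$ is lc. Its centres are the transforms of the centres not contained in the flipping locus.

**(Q2) Dlt models** ([B1, Remark 2.9 and Theorem 4.1], [F3]). Given a step as above and a $\mathbb Q$-factorial dlt model of $(X,\Theta)$, a finite MMP over $V$ leads from it to a $\mathbb Q$-factorial dlt model of $(X^+,\Theta^+)$. Adjunction to a centre $S$ of a dlt pair gives a dlt pair on $S$ which is klt outside the centres properly contained in $S$. Its coefficients lie in a DCC set depending only on the original coefficients.

**(Q3) Subadjunction** ([FH, Theorem 1.2]). Let $W$ be the normalization of a centre of a projective lc pair $(X,\Theta)$. On every sufficiently high resolution $g\colon\widetilde W\to W$,
$$(K_X+\Theta)|_{\widetilde W}\sim_{\mathbb R}K_{\widetilde W}+C+J.$$
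Here $J$ is nef, $g_*C\ge0$, and $(\widetilde W,C)$ is sub-klt outside the preimage of the smaller centres.

**(Q4) The index bound** ([XZ, Corollary 1.4], in the form stated in [HQZ, §2.3]). Let $x$ be a closed point of a $k$-dimensional klt pair. For a real valuation $v$ centred at $x$, let $a(v)$ be its log discrepancy and put
$$\operatorname{vol}(v)=\lim_{c\to\infty}\frac{k!}{c^k}\dim\bigl(\mathcal O_x/\{f: v(f)\ge c\}\bigr),\qquad \widehat{\operatorname{vol}}(x)=\inf_{a(v)<\infty}a(v)^k\operatorname{vol}(v).$$
Every $\mathbb Q$-Cartier Weil divisor has Cartier index at most $k^k/\widehat{\operatorname{vol}}(x)$ at $x$.

**(Q5) Base point freeness** ([F4]). Let $(X,\Delta)$ be projective lc and $L$ a nef $\mathbb Q$-Cartier divisor. If $L-(K_X+\Delta)$ is nef and log big, then $L$ is semi-ample.

**(Q6) Shokurov's polytope** ([HL, §3.3], applied on a dlt model). Let $(X,\Delta)$ be projective lc, $M_j$ nef Cartier, and $\mu_j>0$. If $K_X+\Delta+\sum\mu_jM_j$ is nef, it is a convex combination of nef $\mathbb Q$-divisors $K_X+\Delta'+\sum\mu_j'M_j$. Here $(X,\Delta')$ is lc, and $(\Delta',\mu')$ is rational and arbitrarily close to $(\Delta,\mu)$.

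**Lemma 1.** *Let $(X,\Delta)$ be projective lc, $M$ NQC, and $D=K_X+\Delta+M$ nef. Then $D$ is NQC. If $M$ is log big, then $D$ is semi-ample.*

*Proof.* The first assertion follows from (Q6). For $(\Delta',\mu')$ close to $(\Delta,\mu)$, every centre of $(X,\Delta')$ is a centre of $(X,\Delta)$, and $\sum\mu'_jM_j-\frac12M$ is nef. So if $M$ is log big, (Q5) applies to each term of the convex combination. ∎

Call a divisor *heavy* if it has the form $\sum c_jN_j$ with each $N_j$ nef Cartier and each $c_j>2n$.

**Lemma 2.** *Let $(X,\Theta)$ be projective lc and $N$ heavy. Every $(K_X+\Theta+N)$-negative extremal ray is $N$-trivial. The corresponding step is a $(K_X+\Theta)$-step, $N^+$ is heavy, and $N$ and $N^+$ have the same pullback to a common model.*

*Proof.* The ray is $(K_X+\Theta)$-negative. The curve in (Q1) then satisfies $N\cdot C<2n$, so $N_j\cdot C=0$ for all $j$. Hence each $N_j$ descends to a nef Cartier divisor on $V$. ∎

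## 3. Termination

Let $(X,\Delta)$ be projective lc, let $M$ be log big, and put $D=K_X+\Delta+M$. In this section we assume one of two conditions.

- **(a)** $M$ is semi-ample. Put $N=0$, and choose a general effective $B\sim_{\mathbb R}M$ with small coefficients.
- **(b)** $M$ is heavy. Put $N=M$ and $B=0$.

Put $\Theta=\Delta+B$, so that $D\sim_{\mathbb R}K_X+\Theta+N$. By Lemma 2, all $D$-steps are $N$-trivial $(K_X+\Theta)$-steps. Every model $X'$ reached by $D$-steps has the following property.

**(P)** *The pair $(X',\Theta')$ is lc, $N'$ is nef, $B'$ contains no centre, and $M'$ is big on every centre.*

Indeed, by (1), the map $X'\dashrightarrow X$ is an isomorphism at the generic point of each centre. For the last assertion, $M$ is nef, so $M'-M$ is effective by the negativity lemma. It vanishes at these generic points, so its restriction to each centre is effective.

**Proposition 3.** *Under (a) or (b), every finite sequence of $D$-steps starting from $X$ extends to a finite sequence that ends with $D$ nef or with a Mori fibre space.*

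### Step 1. An MMP with strictly decreasing thresholds

Fix a resolution $\widetilde X$ of $X$. For a model $X'$ reached by $D$-steps, let $e(X')$ be the number of divisors contracted by $\widetilde X\dashrightarrow X'$. By the negativity lemma, these divisors and the pullback of a basis of $N^1(X')$ are linearly independent in $N^1(\widetilde X)$. Thus
$$e(X')+\rho(X')\le\rho(\widetilde X).$$
Extend the given sequence to a model $X_0$ for which $(e,\rho)$ is lexicographically maximal. Every later step is small, hence injective on $N^1$. By maximality, it identifies the spaces $N^1$ together with their rational structures.

Choose effective ample Cartier divisors $L^1,\dots,L^\rho$ on $X_0$ that contain no centre and form a basis of $N^1(X_0)$. Put $H=\sum h_jL^j$, with the $h_j>0$ large and very general. Then $D_0+H$ is ample, and $H\notin\Lambda+\mathbb RD_0$ for each of the countably many rational subspaces $\Lambda$ of codimension two. In particular, for $t>0$ the class $D_0+tH$ lies in no such $\Lambda$.

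Run the $D$-MMP with scaling of $H$. This is possible by (Q1), because $N_0+tH$ is ample for $t>0$ and can be absorbed into an lc boundary. Suppose that it never stops. We get steps $X_i\to V_i\leftarrow X_{i+1}$, rays $R_i$, and nef thresholds $\lambda_i>0$ with
$$D_i\cdot R_i<0,\qquad (D_i+\lambda_iH_i)\cdot R_i=0.$$

We claim that
$$\lambda_0>\lambda_1>\lambda_2>\cdots.\tag{2}$$
Suppose $\lambda_{i+1}=\lambda_i$. Then $D_{i+1}+\lambda_iH_{i+1}$ vanishes on $R_{i+1}$ and on a curve contracted by $X_{i+1}\to V_i$. By the choice of $H$, this curve lies in $R_{i+1}$. But $D_{i+1}$ is positive on the curve and negative on $R_{i+1}$. This proves (2).

### Step 2. The induction

There are finitely many centres. By (1), after finitely many steps no flipping locus contains a centre. We prove the following by induction on $k$:

> For $i\gg0$, the flipping locus in $X_i$ meets no centre of dimension at most $k$.

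The case $k=0$ is clear. The case $k=n$ gives the desired contradiction, since $X_i$ is itself a centre.

Let $k\ge1$. Choose $m$ so that, for $i\ge m$, the flipping locus contains no centre and meets none of dimension less than $k$. Fix a $k$-dimensional centre on $X_m$. Let $W_i$ be the normalization of its transform on $X_i$. Let $Z_i\subset W_i$ be the preimage of the union of the centres of dimension less than $k$. The maps $W_m\dashrightarrow W_i$ identify neighbourhoods of $Z_m$ and $Z_i$.

Write $E_i=D_i-D_{i+1}$. This is the divisor (1) of the $i$-th step.

### Step 3. Eventually no new divisors appear on the centre

We claim that for $i\gg0$, no divisor of $W_{i+1}$ lies over the flipped locus. This is clear if $k=n$, so assume $k<n$.

By (Q2), choose dlt models $Y_i\to X_i$ of $(X_i,\Theta_i)$ such that $Y_i\dashrightarrow Y_{i+1}$ is an MMP over $V_i$. This MMP is an isomorphism over the complement of the flipping locus, because the log canonical divisor is trivial over $V_i$ there.

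Choose a centre $S_m\subset Y_m$ minimal among those mapping onto our centre. It has transforms $S_i\subset Y_i$, which surject onto $W_i$. Let $(S_i,\Theta_{S_i})$ be the pairs given by adjunction. By minimality, $(S_m,\Theta_{S_m})$ is klt outside the preimage of $Z_m$. For a prime divisor $v$ over $S_m$, let $a_i(v)$ be its log discrepancy for $(S_i,\Theta_{S_i})$. Adjunction gives
$$a_{i+1}(v)=a_i(v)+v(E_i).$$

Suppose a divisor of $W_{i+1}$ lies over the flipped locus. Its preimage in $S_{i+1}$ contains a prime divisor $v$. By (1) we have $v(E_i)>0$, so
$$a_m(v)\le a_i(v)<a_{i+1}(v)\le1.$$
The valuation $v$ does not lie over $Z_m$, since $E_i$ vanishes there. A klt pair has only finitely many divisors of log discrepancy less than $1$ [KM, 2.36]. So only finitely many $v$ occur.

For a fixed $v$, consider the indices $i$ at which it occurs. The coefficients $1-a_{i+1}(v)$ of $\Theta_{S_{i+1}}$ strictly decrease along these indices, and they lie in a fixed DCC set. So each $v$ occurs finitely often. This proves the claim.

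Increase $m$ so that the claim holds for all $i\ge m$. Then $X_i\dashrightarrow X_m$ is an isomorphism at the image of the generic point of each divisor of $W_i$. Put $W=W_m$. Thus $\psi_i\colon W\dashrightarrow W_i$ is a birational contraction, and
$$L_i|_{W_i}=\psi_{i*}(L|_W)\quad\text{for every $\mathbb R$-Cartier divisor $L$ on $X_m$}.\tag{3}$$

### Step 4. A boundary on the centre

Replace the $L^j$ by multiples, rescaling the $h_j$, so that the $L^j_m$ are Cartier. Choose an ample Cartier divisor $A$ on $X_m$ such that every $A-L^j_m$ is ample. We construct $\Gamma\ge0$ and $\varepsilon>0$ such that
$$D_m|_W\sim_{\mathbb R}K_W+\Gamma+\varepsilon A|_W$$
and $(W,\Gamma+\varepsilon G)$ is klt outside $Z_m$ for every effective $G\sim_{\mathbb Q}A|_W$.

By (P), for small $\eta>0$ the pairs $(X_m,\Delta_m+(1+\eta)B_m)$ and $(X_m,\Delta_m)$ are lc and have the same centres as $(X_m,\Theta_m)$. Apply (Q3) to both on one resolution $g\colon\widetilde W\to W$, and call the resulting sub-boundaries $C'$ and $C''$. For $0<\gamma<1$, put $\theta=(1-\gamma)/(1+\eta)$. Then
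$$D_m\sim_{\mathbb R}\theta\bigl(K_{X_m}+\Delta_m+(1+\eta)B_m\bigr)+(1-\theta)(K_{X_m}+\Delta_m)+(1-\gamma)N_m+\gamma M_m.$$
Since $M_m|_W$ is big, we can write
$$M_m|_{\widetilde W}\sim_{\mathbb R}F+\delta A|_{\widetilde W}+(\text{ample}),\qquad F\ge0,\quad\delta>0.$$
Therefore
$$(D_m-\gamma\delta A)|_{\widetilde W}\sim_{\mathbb R}K_{\widetilde W}+\theta C'+(1-\theta)C''+\gamma F+(\text{ample}).$$
For small $\gamma$, the sub-boundary $\theta C'+(1-\theta)C''+\gamma F$ is sub-klt outside the preimage of $Z_m$. Add a general member of the ample class and push forward to $W$. This gives $\Gamma^\circ\ge0$ such that $(W,\Gamma^\circ)$ is klt outside $Z_m$ and
$$D_m|_W\sim_{\mathbb R}K_W+\Gamma^\circ+\varepsilon_0A|_W,\qquad\varepsilon_0=\gamma\delta.$$

Choose a general effective $A^\circ\sim_{\mathbb R}\varepsilon_0A|_W$ with small coefficients. On a fixed log resolution of $(W,\Gamma^\circ+A^\circ)$, the components of the crepant boundary that do not lie over $Z_m$ have coefficients less than $1$. The pullbacks of the divisors $G$ have fixed degree, hence uniformly bounded multiplicity at every point. So there is one $\varepsilon\in(0,\varepsilon_0)$ such that $(W,\Gamma^\circ+A^\circ+\varepsilon G)$ is klt outside $Z_m$ for all $G$. This is the usual positivity of the $\alpha$-invariant. Now take
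$$\Gamma=\Gamma^\circ+(1-\varepsilon/\varepsilon_0)A^\circ.$$

Put $\Gamma_i=\psi_{i*}\Gamma$ and $G_i=\psi_{i*}G$. By (3), and because $D_m-D_i\ge0$, log discrepancies of $(W,\Gamma+\varepsilon G)$ do not decrease under $\psi_i$. Hence for all $i\ge m$ and all effective $G\sim_{\mathbb Q}A|_W$,
$$K_{W_i}+\Gamma_i+\varepsilon G_i\sim_{\mathbb R}D_i|_{W_i},\qquad (W_i,\Gamma_i+\varepsilon G_i)\text{ is klt outside }Z_i.\tag{4}$$
The divisor $G_i\sim_{\mathbb Q}A_i|_{W_i}$ is $\mathbb Q$-Cartier. So $(W_i,\Gamma_i)$ is also klt outside $Z_i$.

### Step 5. Cartier indices on the centre are bounded

Let $x\in W_i\setminus Z_i$ be a closed point. Let $v$ be a valuation centred at $x$ with finite log discrepancy $a(v)$ for $(W_i,\Gamma_i)$. By (4), we have $v(G_i)\le a(v)/\varepsilon$ for every $G$.

Take $l>0$ with $lA_i$ Cartier, and trivialize $lA_i|_{W_i}$ near $x$. For every $c>a(v)/\varepsilon$, the composite
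$$H^0(W,lA|_W)\hookrightarrow H^0(W_i,lA_i|_{W_i})\longrightarrow\mathcal O_{W_i,x}/\{f:v(f)\ge cl\}$$
is therefore injective. Letting $l\to\infty$ gives
$$1\le(A|_W)^k\le c^k\operatorname{vol}(v).$$
Hence $\widehat{\operatorname{vol}}(x)\ge\varepsilon^k$.

By (3), each $L^j_i|_{W_i}$ is a $\mathbb Q$-Cartier Weil divisor, and it is Cartier near $Z_i$. Put $r=\lfloor(k/\varepsilon)^k\rfloor!$. By (Q4),
$$rL^j_i|_{W_i}\text{ is Cartier for all $j$ and all $i\ge m$}.\tag{5}$$

### Step 6. Only finitely many flips meet the centre

Suppose the flipping locus of step $i\ge m$ meets our centre. On a common resolution of $W_i$ and $W_{i+1}$, the restriction of $E_i$ is effective and nonzero by (1). It is exceptional over $W_{i+1}$ by Step 3. By the negativity lemma, it is negative on some curve contracted over $W_{i+1}$. Then $D_i$ is negative on that curve, so its image in $W_i$ is a curve contracted over $V_i$.

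All curves of $W_i$ contracted over $V_i$ push forward into the ray $R_i$. Let $C_i$ be one of least degree with respect to an ample Cartier divisor on $X_i$.

Fix $j$, and apply (4) to $G=L^j_m|_W+G'$, where $0\le G'\sim_{\mathbb Q}(A-L^j_m)|_W$. Removing the first summand, we see that $(W_i,\Gamma_i+\varepsilon G'_i)$ is klt outside $Z_i$. Its log canonical class is $(D_i-\varepsilon L^j_i)|_{W_i}$.

If this class is negative on $R_i$, apply the length bound of (Q1) over the complement of the image of $Z_i$ in $V_i$. All contracted curves lie over that open set. By the minimality of $C_i$, we get
$$(D_i-\varepsilon L^j_i)\cdot C_i\ge-2k.$$
This inequality also holds if the class is nonnegative on $R_i$. Since $D_i\cdot C_i<0$, we obtain
$$L^j_i\cdot C_i<2k/\varepsilon\quad\text{for all }j,\qquad \sum_jh_j\,(L^j_i\cdot C_i)=H_i\cdot C_i>0.$$

The $h_j$ are positive, so the numbers $L^j_i\cdot C_i$ are bounded on both sides, independently of $i$. By (5), they lie in $\frac1r\mathbb Z$. Since the $L^j$ form a basis, the curves $C_i$ define only finitely many linear forms on $N^1(X_0)$. Hence
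$$\lambda_i=-\frac{D_i\cdot C_i}{H_i\cdot C_i}$$
takes only finitely many values at these steps. By (2), only finitely many flipping loci meet our centre. This completes the induction and proves Proposition 3. ∎

## 4. Proof of Theorem A

**Reduction to semi-ample $M$.** Choose $l>0$ such that $lM$ is heavy, and apply Proposition 3(b) to $K_X+\Delta+lM$. By Lemma 2, all its steps are $M$-trivial. They are therefore $D$-steps, and they preserve the hypotheses of Theorem A. The MMP cannot end with a Mori fibre space, since the big divisor $M$ would be trivial on its fibres.

We may thus assume that $K_X+\Delta+lM$ is nef. Then $P=K_X+\Delta+(l+1)M$ is nef and log big. It is semi-ample by Lemma 1, and
$$\tfrac{l+1}{l}D=K_X+\Delta+\tfrac1lP.$$
Replacing $M$ by $P/l$, we may assume that $M$ is semi-ample.

**Termination.** By Proposition 3(a), there is a finite sequence of $D$-steps $X\dashrightarrow X'$ ending with a Mori fibre space or with $D'$ nef. The pair $(X',\Delta'+B')$ is lc, and $B'$ is effective and $\mathbb R$-Cartier. So $(X',\Delta')$ is lc.

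**Semi-ampleness.** Suppose $D'$ is nef. It is NQC by Lemma 1 applied to $(X',\Delta'+B')$. By (P), we can fix $\eta>0$ such that $(X',\Delta'+(1+\eta)B')$ is lc. Choose $t\in(0,\eta)$ so small that:

- $X\dashrightarrow X'$ is also a sequence of $(D+tM)$-steps;
- $(\eta/t-1)D'$ is heavy.

Apply Proposition 3(a), with $(1+t)M$ in place of $M$, to extend this sequence by $X'\dashrightarrow X''$. Since $D'+tM'$ is big, the outcome is that $D''+tM''$ is nef. Moreover,
$$\tfrac\eta t(D'+tM')\sim_{\mathbb R}K_{X'}+\Delta'+(1+\eta)B'+\bigl(\tfrac\eta t-1\bigr)D'.$$
By Lemma 2, the new steps are $D'$-trivial and keep the boundary $\Delta'+(1+\eta)B'$ lc. In particular, $D''$ is nef, and $D'$ and $D''$ have the same pullback to a common model.

Put $Q=(D''+tM'')/t$. It is NQC by Lemma 1 applied to $(X'',\Delta''+(1+t)B'')$. It is log big by (P), since $D''$ is nef. Finally,
$$K_{X''}+\Delta''+Q=\bigl(1+\tfrac1t\bigr)D''.$$
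Lemma 1 shows that $D''$ is semi-ample. Hence so is $D'$. ∎

## 5. Proof of Theorem B

This section uses generalized pairs $(X,\Delta,\mathbf M)$ with rational coefficients. Write $D=K_X+\Delta+\mathbf M_X$. The symbol $\sim$ means that the difference of two divisors is principal.

Consider generalized lc pairs of bounded dimension, with coefficients in a fixed DCC set and $p\mathbf M$ b-Cartier. We use these results about them.

1. Lc thresholds of effective Cartier divisors satisfy the ACC [BZ, Theorem 1.5].
2. If $X$ is projective and $D\equiv0$, the coefficients lie in a fixed finite set [BZ, Theorem 1.6].
3. Divisorial adjunction produces coefficients in a fixed DCC set [BZ, Proposition 4.9].
4. If $X$ is projective and $D$ is big, then $|\lfloor mD\rfloor|$ is birational for all positive multiples $m$ of a fixed integer [BZ, Theorem 1.3].
5. Suppose the pair is generalized klt with coefficients in a fixed finite set, $\pi\colon X\to Z$ is a contraction of Fano type, and $D\sim_{\mathbb Q,Z}0$. Then for a fixed $q$, the canonical bundle formula takes the form $qD\sim q\pi^*(K_Z+\Delta_Z+\mathbf N_Z)$, with $q\mathbf N$ b-nef and b-Cartier.

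Result 5 is [FM, Theorem 1.5]. The linear equivalence comes from its proof, as in [B2, Proposition 6.3]. When $Z$ is a point it follows from [B2, Theorem 1.10].

We also use Reid–Fukuda vanishing [F2, §3.2]. Let $(Y,C)$ be an snc pair with $C$ a boundary, and let $h\colon Y\to U$ be projective. If $P$ is Cartier and $P-(K_Y+C)$ is nef and log big over $U$, then $R^1h_*\mathcal O_Y(P)=0$.

Call a projective generalized lc pair *admissible* if it has a resolution $f\colon Y\to X$, to which $\mathbf M$ descends, with the following properties. Write $K_Y+\Delta_Y+\mathbf M_Y=f^*D$. Then:

- $\Delta_Y$ has snc support;
- $f$ is an isomorphism at the generic point of each stratum of $\Delta_Y^{=1}$;
- $\mathbf M_Y$ is big on $Y$ and on each such stratum.

Adjunction to the normalization of a component of $\lfloor\Delta\rfloor$ preserves admissibility, as one sees by restricting $f$ to its strict transform.

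**Proposition 4.** *Given $d,p,\Phi$, there are a positive integer $q$ and a DCC set $\Omega$ with the following property. Let $(X,\Delta,\mathbf M)$ be admissible of dimension $d$, with coefficients in $\Phi$ and $p\mathbf M$ b-Cartier. Let $\pi\colon X\to Z$ be a contraction with $D\sim_{\mathbb Q,Z}0$. Then there is a generalized lc pair $(Z,\Delta_Z,\mathbf N)$, with coefficients in $\Omega$ and $q\mathbf N$ b-Cartier, such that*
$$qD\sim q\pi^*D_Z,\qquad D_Z=K_Z+\Delta_Z+\mathbf N_Z.$$

*Proof.* We use induction on $d$. If $\pi$ is birational, push the pair forward. Otherwise, result 2 on a general fibre puts the horizontal coefficients of $\Delta$ in a fixed finite set.

*Case 1: $\lfloor\Delta\rfloor$ is vertical.* By admissibility, the pair is generalized klt over the generic point of $Z$. Take a log resolution $Y\to X$ to which $\mathbf M$ descends. Let $\Theta$ be the strict transform of the horizontal part of $\Delta$, plus the horizontal exceptional divisors with a rational coefficient slightly less than $1$.

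Since $\mathbf M_Y$ is nef and big, [BCHM] gives a good minimal model $(Y',\Theta',\mathbf M)$ over $Z$. Let $Y'\to Z'$ be its semi-ample fibration over $Z$.

On the generic fibre, $K_Y+\Theta+\mathbf M_Y$ is $\mathbb Q$-linearly equivalent to an effective divisor supported on all the exceptional divisors. Hence these are contracted, $Z'\to Z$ is birational, and the new pair is crepant to the old one over the generic point of $Z$. The new pair is generalized klt with coefficients in a fixed finite set. It is of Fano type over $Z'$ because $\mathbf M$ is b-big. Result 5 gives $q$ and $\mathbf N$ for it.

On a common resolution, the two adjoint divisors differ by a vertical divisor that is $\mathbb Q$-linearly trivial over $Z'$. This difference is the pullback of a $\mathbb Q$-Cartier divisor on $Z'$, and the discriminants differ by that divisor. So the same $q$ and $\mathbf N$ work for the original pair.

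The discriminant of the original pair has coefficients $1-t$, where $t$ is an lc threshold. These coefficients are at most $1$ on every model of $Z$. On $Z$ itself they are nonnegative and lie in a fixed DCC set by result 1.

*Case 2: a component of $\lfloor\Delta\rfloor$ dominates $Z$.* Let $S$ be its normalization, and let $T$ be its strict transform on an admissible resolution $Y$. Put $h=\pi f$, and work over an open set $U\subset Z$ over which $\Delta$ has no vertical components.

Let $j\ge0$ be divisible by $p$ and by the denominators of the horizontal coefficients. Put $P_j=\lceil jf^*D-\Delta_Y^{<1}\rceil$. Then
$$P_j-T=K_Y+(\Delta_Y^{=1}-T)+\{\Delta_Y^{<1}-jf^*D\}+\mathbf M_Y+(j-1)f^*D.$$
By Reid–Fukuda vanishing,
$$h_*\mathcal O_Y(P_j)\longrightarrow h_*\mathcal O_T(P_j|_T)\quad\text{is surjective over }U.\tag{6}$$
Also $f_*P_j=jD$ over $U$, and $P_j-\lfloor jf^*D\rfloor$ is effective and does not contain $T$.

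For $j=0$, the source of (6) is $\mathcal O_U$ and the target contains $h_*\mathcal O_T$. Hence $\pi_S\colon S\to Z$ is a contraction. Apply the induction hypothesis to the pair induced on $S$, using result 3. We obtain $q$, $\Omega$ and $(Z,\Delta_Z,\mathbf N)$ with
$$qD|_S\sim q\pi_S^*D_Z.$$
Replace $q$ by a fixed multiple so that $j=q$ is allowed in (6), and shrink $U$ so that $D_Z|_U=0$.

The target of (6) is now nonzero. So $qD$ has a nonzero section on the generic fibre. It is numerically trivial there, hence linearly trivial. Since $D\sim_{\mathbb Q,Z}0$, it follows that $qD\sim\pi^*L$ for a $\mathbb Q$-Cartier divisor $L$ on $Z$.

Restricting to $S$ shows that $\pi_S^*(L-qD_Z)$ is principal. As $\pi_S$ is a contraction, a rational function with vertical divisor comes from $Z$. Thus $L\sim qD_Z$, as required. ∎

*Proof of Theorem B.* Theorem A gives $X\dashrightarrow X'$ with $D'$ semi-ample. Let $\mathbf M$ be the b-divisor defined by $M$. We check that $(X',\Delta',\mathbf M)$ is admissible.

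Let $U\subset X$ be the open set where $(X,\Delta)$ is snc and all the steps are isomorphisms. Take a common log resolution $Y$ that is an isomorphism over $U$. The crepant boundary of $(X',\Delta',\mathbf M)$ on $Y$ is that of $(X,\Delta)$ minus $E=D-D'\ge0$.

Each stratum of its coefficient-one part therefore maps onto a centre of $(X,\Delta)$ and is not contained in $\operatorname{Supp}E$. By (1) and the dlt condition, its generic point lies over $U$. Since $M$ is log big, the pair is admissible.

Apply Proposition 4 to the contraction $X'\to Z$ defined by $D'$. Then $D_Z$ is ample, and for every positive multiple $m$ of $q$,
$$H^0(X,\lfloor mD\rfloor)=H^0(X',\lfloor mD'\rfloor)\cong H^0(Z,\lfloor mD_Z\rfloor).$$
The isomorphism is induced by pullback, so result 4 applied to $(Z,\Delta_Z,\mathbf N)$ completes the proof. ∎
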